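\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=false]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\hh}{\mathfrak h}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\title[The brittle limit of cohesive debonding]{The brittle limit of quasistatic cohesive debonding: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Quasistatic cohesive debonding evolutions of an elastic membrane were shown by Riva to converge to a brittle evolution of open sets as the cohesive law steepens. A short and self-contained proof of this theorem is given. It rests on a single inequality for the residual toughness of the adhesive, which is linear in that quantity and thus survives weak convergence. Neither the free-boundary reformulation of the brittle model nor the Alt--Caffarelli regularity theory is invoked.
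\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

An adhesive joining an elastic membrane to a rigid substrate can be modelled in two ways. Under a brittle law, in the tradition of Griffith \cite{Griffith}, each point is either glued or free, and freeing it costs a fixed energy density $\kappa$. Under a cohesive law, in the tradition of Barenblatt \cite{Barenblatt}, the same energy is spent gradually, through a density $\Phi(x,|u|,\gamma)$ which depends on the displacement $u$ and on a history variable $\gamma\ge|u|$. For slow loadings, both laws lead to energetic solutions \cite{MielkeRoubicek}, which are defined by global stability and an energy balance.

The brittle problem was solved in a relaxed form by Bucur, Buttazzo and Lux \cite{BBL}, and among open sets by Maggiorelli, Riva and Tolotti \cite{MRT}. Riva \cite[Theorem~1.5]{Riva} then connected the two models. He proved that cohesive displacements $u^\eps(t)$ associated with $\Phi(x,|u|/\eps,\gamma/\eps)$ converge, along a subsequence, to functions $u(t)$ whose positivity sets, accumulated in time, form a brittle solution.

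The argument of \cite{Riva}, the only one we know of, has two layers. In the first, approximate debonded regions are obtained by cutting $\gamma^\eps$ at an intermediate scale. The cohesive energy is split accordingly, and the limit of each piece is computed for a restricted class of competitors. The second layer is imported from \cite{MRT}, see \cite[Proposition~2.1 and Lemma~2.3]{Riva}. It removes the restriction on competitors by approximation, derives openness of the limit sets from the Lipschitz regularity theorem of Alt and Caffarelli \cite{AltCaff}, and upgrades an energy inequality to the balance.

Here we replace both layers by three short computations. First, instead of a debonded region, we follow the \emph{residual toughness}
\[
\mu^\eps(t):=\kappa-\Phi(\cdot,0,\gamma^\eps(t)/\eps).
\]
Cohesive stability immediately gives, for every competitor $v$,
\[
\frac12\int_\Omega|\nabla u^\eps(t)|^2\dd x\le\frac12\int_\Omega|\nabla v|^2\dd x+\int_{\{v\neq0\}}\mu^\eps(t)\dd x.
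\]
Since $\mu^\eps(t)$ enters linearly, one weak$^*$ limit yields both strong convergence of the displacements and brittle stability. Second, openness only requires $u(t)$ to be continuous, and this follows by testing stability with a truncated paraboloid. Third, stability makes the total energy monotone up to an absolutely continuous function. The lower energy inequality is then obtained by differentiation, without the customary approximation by Riemann sums (see \cite{DFT} or \cite[Appendix~A]{Riva}). Only textbook facts on Sobolev spaces and real functions are taken for granted.

Several ingredients have earlier sources. From \cite{MRT,Riva} we keep the idea of applying Helly's theorem to a monotone quantity and using a level set of the limit as an auxiliary region. The truncation argument, and the use of dominated convergence to place the limit displacement in that region, are as in \cite{Riva}. Controlling the means of a quasi-minimizer over balls is a known technique, see \cite{BHP} and \cite[Sections~2 and~3]{BMPV}; Lemma~\ref{lemma:cont} is an elementary instance of it. The competitor in the lower energy inequality is the standard one, and monotonicity is combined with one-sided derivatives of the energy, in a different problem, in \cite[Section~5]{ScillaSol}.

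Section~\ref{sec:setting} recalls the two models and states the result, Theorem~\ref{thm:main}. The whole proof is contained in Section~\ref{sec:proof}.

\subsection*{Notations}

We write $\|\cdot\|$ for the norm of $L^2(\Omega)$, and for $u,v\in H^1(\Omega)$ we set
\[
\langle u,v\rangle:=\int_\Omega\nabla u\cdot\nabla v\dd x,\qquad D(u):=\frac12\langle u,u\rangle.
\]
The Lebesgue measure and the characteristic function of a set $A$ are $|A|$ and $\chi_A$. A superscript $+$ denotes the positive part of a function, or the nonnegative elements of a function space. As in \cite{MRT,Riva}, relations between measurable functions hold almost everywhere, and inclusions and equalities between sets hold up to null sets. The parameter $\eps>0$ runs through an arbitrary vanishing sequence.

\section{Setting and main result}\label{sec:setting}

The membrane occupies a bounded, connected, open set $\Omega\subseteq\R^d$ with Lipschitz boundary, and it is initially free on an open set $A_0\subseteq\Omega$. On a set $\Gamma\subseteq\partial\Omega\cap\partial A_0$ with $\mathcal H^{d-1}(\Gamma)>0$ we prescribe a displacement $w$ such that, for some $M>0$ and all $t\in[0,T]$,
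\begin{equation}\label{eq:w}
w\in AC([0,T];H^1(\Omega)),\qquad 0\le w(t)\le M,\qquad w(t)=0\ \text{ on }\Omega\setminus A_0.
\end{equation}
These are the hypotheses on $w$ in \cite[Theorem~1.5]{Riva}. That paper also asks $A_0$ to contain a neighbourhood of $\Gamma$, which we will not need once \eqref{eq:w} holds.

\subsection{Brittle debonding}

Let $H^1_{\Gamma,w(t)}(\Omega)$ be the set of functions in $H^1(\Omega)$ with the same trace as $w(t)$ on $\Gamma$. For a measurable set $A$ with $A_0\subseteq A\subseteq\Omega$, let $H^1_{\Gamma,w(t)}(\Omega,A)$ consist of those which also vanish almost everywhere outside $A$. This closed affine space contains $w(t)$. By the Poincar\'e inequality and strict convexity, $D$ has exactly one minimizer $\hh_{A,w(t)}$ on it, and we put
\[
\E(t,A):=D(\hh_{A,w(t)}).
\]

\begin{defn}\label{def:brittle}
A family $(A(t))_{t\in[0,T]}$ of subsets of $\Omega$ is a \emph{shape energetic solution} of the brittle model with toughness $\kappa\in L^\infty(\Omega)^+$ if:
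\begin{itemize}[leftmargin=1.6cm,labelwidth=1.3cm,align=left]
\item[\textup{(CO)$_{\rm S}$}] every $A(t)$ is open;
\item[\textup{(ID)$_{\rm S}$}] $A(0)=A_0$;
\item[\textup{(IR)$_{\rm S}$}] $A(s)\subseteq A(t)$ whenever $s\le t$;
\item[\textup{(GS)$_{\rm S}$}] for every $t$ and every measurable $B$ with $A(t)\subseteq B\subseteq\Omega$,
\[
\E(t,A(t))\le\E(t,B)+\int_{B\setminus A(t)}\kappa\dd x;
\]
\item[\textup{(EB)$_{\rm S}$}] $\tau\mapsto\langle\dot w(\tau),\hh_{A(\tau),w(\tau)}\rangle$ is integrable on $(0,T)$ and, for every $t$,
\[
\E(t,A(t))+\int_{A(t)\setminus A_0}\kappa\dd x=\E(0,A_0)+\int_0^t\langle\dot w(\tau),\hh_{A(\tau),w(\tau)}\rangle\dd\tau.
\]
\end{itemize}
\end{defn}

\subsection{Cohesive debonding}

Let $\Phi\colon\Omega\times[0,+\infty)^2\to[0,+\infty)$ be a Carath\'eodory function, and from now on set
\[
\kappa(x):=\sup_{y,z\ge0}\Phi(x,y,z),\qquad\Phi^\eps(x,y,z):=\Phi\Big(x,\frac y\eps,\frac z\eps\Big).
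\]
We assume that:
\begin{enumerate}[label=\textup{(H\arabic*)}]
\item\label{H1} $\Phi(x,y,z)$ is nondecreasing in $y$ and in $z$, for a.e. $x\in\Omega$;
\item\label{H2} $\kappa=0$ on $A_0$ and $0<\kappa\le K$ on $\Omega\setminus A_0$, for a constant $K>0$;
\item\label{H3} $\Phi(x,0,z)\to\kappa(x)$ as $z\to+\infty$, for a.e. $x\in\Omega$.
\end{enumerate}
Every density allowed in \cite{Riva} has these properties, and $\kappa$ is the toughness called $\kappa_\Phi$ there. Indeed, \ref{H1} is assumption ($\Phi$5) of that paper, and \ref{H2} follows from ($\Phi$2) and ($\Phi$6). Assumption ($\Phi$7) says that $\Phi(x,y,z)\to\kappa(x)$ as the pair $(y,z)$ goes to infinity. Its special case $y=0$, which is also used in the proof of \cite[Proposition~2.6]{Riva}, is \ref{H3}.

\begin{defn}\label{def:cohesive}
Given $(u^\eps,\gamma^\eps)\colon[0,T]\to H^1(\Omega)\times L^0(\Omega)^+$, where $L^0(\Omega)$ is the space of measurable functions, write
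\[
\theta^\eps(t):=\Phi^\eps(\cdot,|u^\eps(t)|,\gamma^\eps(t)).
\]
The pair is a \emph{generalized energetic solution} of the rescaled cohesive model if:
\begin{itemize}[leftmargin=1.6cm,labelwidth=1.3cm,align=left]
\item[\textup{(CO)$^\eps$}] $u^\eps(t)\in H^1_{\Gamma,w(t)}(\Omega)$ for every $t$;
\item[\textup{(IR)$^\eps$}] $\gamma^\eps(s)\le\gamma^\eps(t)$ whenever $s\le t$;
\item[\textup{(GS)$^\eps$}] for every $t$ one has $\gamma^\eps(t)\ge|u^\eps(t)|$ and, for every $v\in H^1_{\Gamma,w(t)}(\Omega)$,
\[
D(u^\eps(t))+\int_\Omega\theta^\eps(t)\dd x\le D(v)+\int_\Omega\Phi^\eps(x,|v|,\gamma^\eps(t))\dd x;
\]
\item[\textup{(EB)$^\eps$}] $\tau\mapsto\langle\dot w(\tau),u^\eps(\tau)\rangle$ is integrable on $(0,T)$ and, for every $t$,
\[
D(u^\eps(t))+\int_\Omega\theta^\eps(t)\dd x=D(u^\eps(0))+\int_\Omega\theta^\eps(0)\dd x+\int_0^t\langle\dot w(\tau),u^\eps(\tau)\rangle\dd\tau.
\]
\end{itemize}
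\end{defn}

The initial state is the value of the pair at $t=0$, and its stability is contained in (GS)$^\eps$. The existence of such solutions is a separate matter, treated in \cite[Appendix~A]{Riva}, and is not used below.

\subsection{From cohesive to brittle}

The following statement contains \cite[Theorem~1.5]{Riva}.

\begin{thm}\label{thm:main}
Assume \eqref{eq:w} and \ref{H1}--\ref{H3}. Let $(u^\eps,\gamma^\eps)$ be generalized energetic solutions of the rescaled cohesive model with well-prepared initial states, that is,
\begin{equation}\label{eq:prepared}
\lim_{\eps\to0}\int_\Omega\theta^\eps(0)\dd x=0.
\end{equation}
Then there are a subsequence, independent of time, and a map $u\colon[0,T]\to H^1(\Omega)^+\cap C^0(\Omega)$ such that, for every $t\in[0,T]$,
\begin{equation}\label{eq:conv}
u^\eps(t)\to u(t)\quad\text{strongly in $H^1(\Omega)$ and weakly$^*$ in $L^\infty(\Omega)$}.
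\end{equation}
Furthermore, the sets
\begin{equation}\label{eq:A}
A(t):=A_0\cup\bigcup_{s\in[0,t]}\{u(s)>0\}
\end{equation}
form a shape energetic solution of the brittle model with toughness $\kappa$.
\end{thm}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

After a continuity criterion in Section~\ref{sec:prelim}, we prove \eqref{eq:conv} in Section~\ref{sec:compact}. The conditions of Definition~\ref{def:brittle} are then checked directly in Section~\ref{sec:asymptotic}.

\subsection{Preliminaries}\label{sec:prelim}

We use two classical theorems on monotone real functions, see \cite[Chapter~VIII]{Natanson}. \emph{Helly's theorem} states that a uniformly bounded sequence of nonincreasing functions on $[0,T]$ has a subsequence converging at every point. \emph{Lebesgue's theorem} states that a nondecreasing $F\colon[0,T]\to\R$ is differentiable almost everywhere, with $F'\in L^1(0,T)$ and
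\begin{equation}\label{eq:Lebesgue}
F(t)-F(0)\ge\int_0^tF'(\tau)\dd\tau\qquad\text{for every }t\in[0,T].
\end{equation}
The same conclusion clearly holds when $F$ is the sum of a nondecreasing and an absolutely continuous function.

The next lemma is all the regularity theory we need.

\begin{lemma}\label{lemma:cont}
Let $u\in H^1(\Omega)$ satisfy $D(u)\le D(u+\varphi)+K|\{\varphi\ne0\}|$ for every Lipschitz function $\varphi$ with compact support in $\Omega$. Then $u$ has a representative which is continuous in $\Omega$.
\end{lemma}

\begin{proof}
For $x\in\Omega$ and $0<r<\operatorname{dist}(x,\partial\Omega)$, let $m(x,r)$ be the mean of $u$ over the ball $B_r(x)$. It is continuous in $x$ and of class $C^1$ in $r$, with
\[
\partial_rm(x,r)=\frac1{|B_r|}\int_{B_r(x)}\nabla u(y)\cdot\frac{y-x}r\dd y.
\]
For smooth $u$ this follows by differentiating $|B_1|^{-1}\int_{B_1}u(x+r\xi)\dd\xi$. The general case follows by mollification, under which $m(x,r)$ and the right-hand side converge locally uniformly in $r$.

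The function $\varphi(y):=(r^2-|y-x|^2)^+/(2r)$ vanishes outside $B_r(x)$ and has gradient $-(y-x)/r$ inside. Testing with $\varphi$ and $-\varphi$, we find
\[
|B_r|\,|\partial_rm(x,r)|=|\langle u,\varphi\rangle|\le D(\varphi)+K|B_r|\le\Big(\frac12+K\Big)|B_r|.
\]
Thus $m(x,\cdot)$ is Lipschitz with a constant independent of $x$, so $m(\cdot,r)$ converges locally uniformly in $\Omega$ as $r\to0$. The limit is continuous, and it equals $u$ almost everywhere by the Lebesgue point theorem.
\end{proof}

\subsection{Compactness}\label{sec:compact}

We define the residual toughness by
\[
\mu^\eps(t):=\kappa-\Phi^\eps(\cdot,0,\gamma^\eps(t)).
\]
By \ref{H1} and (IR)$^\eps$, for $s\le t$ we have
\begin{equation}\label{eq:mu}
0\le\mu^\eps(t)\le\mu^\eps(s)\le\kappa\qquad\text{and}\qquad\theta^\eps(t)\ge\kappa-\mu^\eps(t).
\end{equation}

\begin{lemma}\label{lemma:key}
For every $t\in[0,T]$,
\begin{equation}\label{eq:key}
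D(u^\eps(t))\le D(v)+\int_{\{v\ne0\}}\mu^\eps(t)\dd x\qquad\text{for all }v\in H^1_{\Gamma,w(t)}(\Omega).
\end{equation}
Moreover, $0\le u^\eps(t)\le M$ and $\|\nabla u^\eps(t)\|\le L:=\max_{\tau\in[0,T]}\|\nabla w(\tau)\|$.
\end{lemma}

\begin{proof}
The function $\Phi^\eps(\cdot,|v|,\gamma^\eps(t))$ equals $\kappa-\mu^\eps(t)$ where $v=0$, and is at most $\kappa$ elsewhere. By \eqref{eq:mu} it exceeds $\theta^\eps(t)$ by at most $\mu^\eps(t)\chi_{\{v\ne0\}}$, so (GS)$^\eps$ gives \eqref{eq:key}. The choice $v=w(t)$ gives the gradient bound, because $\mu^\eps(t)=0$ on $A_0$ and $w(t)=0$ outside $A_0$.

Now let $v:=\min\{u^\eps(t)^+,M\}$, which belongs to $H^1_{\Gamma,w(t)}(\Omega)$ by \eqref{eq:w}. Since $|v|\le|u^\eps(t)|$, conditions (GS)$^\eps$ and \ref{H1} give $D(u^\eps(t))\le D(v)$. On the other hand $D(u^\eps(t))=D(v)+D(u^\eps(t)-v)$, as $v$ is a truncation of $u^\eps(t)$. Hence $u^\eps(t)-v$ is constant, and the constant is zero because of the trace on $\Gamma$.
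\end{proof}

\begin{prop}\label{prop:compact}
Along a subsequence, $\mu^\eps(t)$ converges weakly$^*$ in $L^\infty(\Omega)$ to some $\mu(t)$ for every $t\in[0,T]$. The sets $Z(t):=\{\mu(t)=0\}$ contain $A_0$ and are nondecreasing in $t$. Along the same subsequence, \eqref{eq:conv} holds for every $t$ with $u(t):=\hh_{Z(t),w(t)}$, and
\begin{equation}\label{eq:stabZ}
D(u(t))\le D(v)+\int_{\{v\ne0\}\setminus Z(t)}\kappa\dd x\qquad\text{for all }v\in H^1_{\Gamma,w(t)}(\Omega).
\end{equation}
\end{prop}

\begin{proof}
Let $(f_j)$ be a dense sequence in $L^1(\Omega)^+$. For each $j$ the functions $t\mapsto\int_\Omega\mu^\eps(t)f_j\dd x$ are nonincreasing and uniformly bounded. By Helly's theorem and a diagonal argument, they converge for all $j$ and all $t$ along one subsequence. As $0\le\mu^\eps(t)\le K$ and the $f_j$ span a dense subspace of $L^1(\Omega)$, the weak$^*$ limit $\mu(t)$ exists for every $t$. From \eqref{eq:mu} we get $0\le\mu(t)\le\mu(s)\le\kappa$ for $s\le t$, whence $A_0\subseteq Z(s)\subseteq Z(t)$.

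Fix $t$. Passing to the limit in \eqref{eq:key} we obtain, for all $v\in H^1_{\Gamma,w(t)}(\Omega)$,
\begin{equation}\label{eq:limsup}
\limsup_{\eps\to0}D(u^\eps(t))\le D(v)+\int_{\{v\ne0\}}\mu(t)\dd x\le D(v)+\int_{\{v\ne0\}\setminus Z(t)}\kappa\dd x.
\end{equation}
By Lemma~\ref{lemma:key}, $u^\eps(t)$ is bounded in $H^1(\Omega)$. Let $\bar u\in H^1_{\Gamma,w(t)}(\Omega)^+$ be the weak limit of a further subsequence. By Rellich's theorem we may assume that the convergence also holds almost everywhere. On $\{\bar u>0\}$ we then have $\gamma^\eps(t)/\eps\ge u^\eps(t)/\eps\to+\infty$, and hence $\mu^\eps(t)\to0$ by \ref{H3}. Dominated convergence gives $\int_{\{\bar u>0\}}\mu(t)\dd x=0$, which means that $\bar u\in H^1_{\Gamma,w(t)}(\Omega,Z(t))$. Lower semicontinuity and \eqref{eq:limsup} with $v=u(t)$ yield
\[
D(\bar u)\le\limsup_{\eps\to0}D(u^\eps(t))\le D(u(t)),
\]
so $\bar u=u(t)$ by uniqueness of the minimizer.

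Therefore $u^\eps(t)\to u(t)$ weakly in $H^1(\Omega)$ and strongly in $L^2(\Omega)$, with no further extraction. The last inequality makes the convergence of the gradients strong, and the bound $0\le u^\eps(t)\le M$ gives weak$^*$ convergence in $L^\infty(\Omega)$. Finally, \eqref{eq:limsup} becomes \eqref{eq:stabZ}.
\end{proof}

\subsection{Asymptotic analysis}\label{sec:asymptotic}

We keep the subsequence and the nonnegative functions $u(t)$ just found. Since $u(t)$ vanishes outside $Z(t)$, for any $\varphi$ we have
\[
\{u(t)+\varphi\ne0\}\setminus Z(t)\subseteq\{\varphi\ne0\}.
\]
By \eqref{eq:stabZ}, Lemma~\ref{lemma:cont} then applies to $u(t)$. We identify $u(t)$ with its continuous representative and define $A(t)$ by \eqref{eq:A}. These sets are open and nondecreasing, so (CO)$_{\rm S}$ and (IR)$_{\rm S}$ hold. The next two propositions give the remaining conditions and complete the proof of Theorem~\ref{thm:main}.

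\begin{prop}\label{prop:GS}
For every $t\in[0,T]$ one has $A(t)\subseteq Z(t)$ and $u(t)=\hh_{A(t),w(t)}$. Moreover, \textup{(GS)$_{\rm S}$} holds.
\end{prop}

\begin{proof}
Each open set in the union \eqref{eq:A} is contained in $Z(t)$ up to a null set, since $\{u(s)>0\}\subseteq Z(s)\subseteq Z(t)$. By the Lindel\"of property countably many of them cover $A(t)$, so $A(t)\subseteq Z(t)$. Given a measurable $B\supseteq A(t)$, the choice $v=\hh_{B,w(t)}$ in \eqref{eq:stabZ} now gives
\[
D(u(t))\le\E(t,B)+\int_{B\setminus A(t)}\kappa\dd x.
\]
Since $u(t)\in H^1_{\Gamma,w(t)}(\Omega,A(t))$, the case $B=A(t)$ shows that $u(t)=\hh_{A(t),w(t)}$. The inequality above is then (GS)$_{\rm S}$.
\end{proof}

\begin{prop}\label{prop:EB}
Conditions \textup{(ID)$_{\rm S}$} and \textup{(EB)$_{\rm S}$} hold.
\end{prop}

\begin{proof}
Set
\[
F(t):=D(u(t))+\int_{A(t)}\kappa\dd x,\qquad P(t):=\langle\dot w(t),u(t)\rangle.
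\]
By Proposition~\ref{prop:GS} and \ref{H2}, it suffices to prove that $A(0)=A_0$, that $P\in L^1(0,T)$, and that $F(t)=F(0)+\int_0^tP\dd\tau$ for every $t$.

\emph{Upper inequality.} The functions $\langle\dot w,u^\eps\rangle$ converge to $P$ almost everywhere in $(0,T)$ and are dominated by $L\|\nabla\dot w\|\in L^1(0,T)$. Hence $P\in L^1(0,T)$, and (EB)$^\eps$, \eqref{eq:prepared} and \eqref{eq:conv} give
\begin{equation}\label{eq:limEB}
D(u(t))+\lim_{\eps\to0}\int_\Omega\theta^\eps(t)\dd x=D(u(0))+\int_0^tP\dd\tau.
\end{equation}
By \eqref{eq:mu}, and since $\mu(t)=0$ on $A(t)$,
\[
\lim_{\eps\to0}\int_\Omega\theta^\eps(t)\dd x\ge\lim_{\eps\to0}\int_{A(t)}(\kappa-\mu^\eps(t))\dd x=\int_{A(t)}\kappa\dd x.
\]
For $t=0$ the left-hand side is zero. Thus $A(0)=A_0$ by \ref{H2}, and $F(0)=D(u(0))$. For general $t$, inserting the inequality in \eqref{eq:limEB} gives $F(t)\le F(0)+\int_0^tP\dd\tau$.

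\emph{Lower inequality.} Let $s<t$ and $\zeta:=w(t)-w(s)$. As $\zeta$ vanishes outside $A_0$, the function $u(t)-\zeta$ belongs to $H^1_{\Gamma,w(s)}(\Omega,A(t))$. So (GS)$_{\rm S}$ at time $s$, with $B=A(t)$, gives
\[
D(u(s))\le D(u(t)-\zeta)+\int_{A(t)\setminus A(s)}\kappa\dd x.
\]
Expanding the square, we can rewrite this as
\begin{equation}\label{eq:increment}
F(t)-F(s)\ge\big\langle\zeta,\,u(t)-\tfrac12\zeta\big\rangle.
\end{equation}
Since $\|\nabla(u(t)-\frac12\zeta)\|\le2L$, the right-hand side is at least $-2L\int_s^t\|\nabla\dot w\|\dd\tau$. Hence $t\mapsto F(t)+2L\int_0^t\|\nabla\dot w\|\dd\tau$ is nondecreasing, so $F$ is differentiable almost everywhere and satisfies \eqref{eq:Lebesgue}.

At almost every $t\in(0,T)$ both $F$ and $w$ are differentiable. For such $t$, divide \eqref{eq:increment} by $t-s$ and let $s\uparrow t$. Since $\zeta\to0$ and $\zeta/(t-s)\to\dot w(t)$ in $H^1(\Omega)$, we obtain $F'(t)\ge P(t)$. By \eqref{eq:Lebesgue}, $F(t)\ge F(0)+\int_0^tP\dd\tau$ for every $t\in[0,T]$.
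\end{proof}

\begin{rmk}
The proof also shows that the cohesive energy densities converge: $\theta^\eps(t)\to\kappa\chi_{A(t)}$ in $L^1(\Omega)$ for every $t$. Indeed, $0\le\kappa-\theta^\eps(t)\le\mu^\eps(t)$ and $\int_{A(t)}\mu^\eps(t)\dd x\to0$ give the convergence on $A(t)$. Comparing \eqref{eq:limEB} with (EB)$_{\rm S}$, we see that $\int_\Omega\theta^\eps(t)\dd x\to\int_{A(t)}\kappa\dd x$, so the integral of $\theta^\eps(t)\ge0$ over $\Omega\setminus A(t)$ tends to zero.
\end{rmk}

\end{document}
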